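\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof}\ }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
{\Large\textbf{Asymptotic Dynamics beyond Perturbation Theory:\\[2mm]
a Universal Escape Speed in Planar QED}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Horan, Lavelle and McMullan justified the Kulish--Faddeev current of scalar QED by a weak limit of first order matrix elements. We find the exact rate of this limit. We then treat the same question non-perturbatively in $2+1$ dimensions, for a relativistic spinless charge coupled to the quantised field and repelled by a fixed charge $Z$ times its own. For every state and every non-zero coupling, the difference between the Heisenberg current and the Kulish--Faddeev current tends strongly to zero outside a sparse set of times. The asymptotic speed, however, cannot be chosen freely. It is either zero or has Lorentz factor $1+Z$, whatever the mass, coupling and ultraviolet cut-off. The second alternative can have probability arbitrarily close to one.
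\end{abstract}

\section{Introduction}

Kulish and Faddeev (KF) \cite{KF}, following Dollard \cite{Dollard}, proposed that at large times a charge couples to the photon field through the classical current
\begin{equation}\label{kf}
J^\mu_{\rm as}(t,z)=e\,y^\mu\,\delta(z-yt),\qquad y^\mu=(1,y),
\end{equation}
where $y$ is its asymptotic velocity. Horan, Lavelle and McMullan \cite{HLM} proved a form of this statement for scalar QED. Between free wave packets, the matrix element for emitting a photon differs from its KF approximation by a quantity which tends to zero. Their theorem gives no rate, is of first order in $e$, and takes the distribution of $y$ from the free theory.

Later work has gone further in $3+1$ dimensions. Scattering states of one slow charge have been constructed at small coupling, in the Nelson model \cite{Pizzo,BGD} and in non-relativistic QED \cite{CFP}. Morchio and Strocchi \cite{MS} treated Coulomb scattering of classical charges without recoil, and Duch \cite{Duch} constructed the modified $S$-matrix in low orders of perturbation theory. See \cite{DD} for a review. None of these works describes an arbitrary state of a recoiling charge at arbitrary coupling.

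We give such a description for Coulomb scattering in $2+1$ dimensions, where the infra-red problem is more severe. Charged states in this dimension have been studied structurally \cite{MS86}, by the KF method \cite{BPT}, and at one loop \cite{LM}. The closest earlier results that we know are classical. Harte, Taylor and Flanagan \cite{HTF} found that the self-force drives a kicked charge back towards rest. Fleury and Moore \cite{FM} used logarithmic forces and inertia to describe orbiting vortices.

The effect found here comes from a balance of two forces. A charge receding at speed $|y|$ from a fixed charge $Ze$ is repelled with force $Ze^2/2\pi|y|t$. The tail of its own radiation pulls it back with force $(\gamma-1)e^2/2\pi|y|t$, where $\gamma$ is its Lorentz factor. These cancel when $\gamma=1+Z$. We prove that the exact quantum evolution obeys this balance.

In Sect.~2 we sharpen the theorem of \cite{HLM}. In Sect.~3 we define the planar model and state the main result, Theorem~\ref{main}. Its limitations are listed in Sect.~4 and its proof is in the Appendix. The proof combines the translation representation of Lax and Phillips \cite{LP}, a conformal multiplier of Morawetz type \cite{Mor}, modulated energies \cite{Bre} and propagation observables \cite{SS,Graf}.

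\section{First Order Matrix Elements}

In $d\geq2$ space dimensions, the two matrix elements compared in \cite{HLM} are proportional to
\begin{align*}
I(t)&=\int d^dq\,d^dk\;f(q+k)g(q)\,q^\mu h_\mu(k)\,e^{it(|k|-E_{q+k}+E_q)},\\
I_{\rm as}(t)&=\int d^dq\,d^dk\;f(q)g(q)\,q^\mu h_\mu(k)\,e^{it(|k|-k\cdot V)},
\end{align*}
where $q^0=E_q=\sqrt{q^2+m^2}$ and $V=q/E_q$. The result of \cite{HLM} is that $I-I_{\rm as}\to0$ for $d=3$.

\begin{theorem}\label{first}
Let $f,g,h_\mu\in C_0^\infty(\R^d)$. Then $I$ and $I_{\rm as}$ are both $O(t^{-d})$, and $I-I_{\rm as}=c_d\,t^{-d-1}+O(t^{-d-2})$, where
\[
c_d=d!\,i^{d+1}\int d^dq\int_{S^{d-1}}\!dn\;\frac{g(q)\,q^\mu h_\mu(0)}{(1-n\cdot V)^{d+1}}
\left[n\cdot\nabla f(q)+\frac{(d+1)(1+n\cdot V)}{2E_q}f(q)\right].
\]
\end{theorem}

\pf Put $k=\omega n$, $a=1-n\cdot V$ and $b=a(1+n\cdot V)/E_q$. The phase
\[
\sigma=\omega-E_{q+\omega n}+E_q=a\omega-b\omega^2/2+O(\omega^3)
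\]
has an $\omega$-derivative which is bounded away from zero on the support. We take it as the variable of integration, so that
\[
\omega^{d-1}d\omega=a^{-d}\Bigl(\sigma^{d-1}+\frac{(d+1)b}{2a^2}\,\sigma^d+O(\sigma^{d+1})\Bigr)d\sigma .
\]
In $I_{\rm as}$ we use $\sigma=a\omega$. Both integrals become Fourier transforms of smooth, compactly supported functions on $\sigma\geq0$. On integration by parts, a Taylor term $\sigma^j$ contributes $j!\,(i/t)^{j+1}$. The terms $\sigma^{d-1}$ agree, and the difference of the terms $\sigma^d$ gives $c_d$. $\Box$

\medskip
The rate is sharp: $c_d\neq0$ if $0\neq g\geq0$, $f=1$ near the support of $g$, and $h_\mu(0)=\delta^0_\mu$. Each matrix element also vanishes on its own, so the vanishing of their difference does not by itself identify the asymptotic dynamics. Moreover, the theorem holds in $d=2$ for any distribution of velocities. We shall see that the exact planar theory allows only two speeds.

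\section{The Exact Current in the Plane}

\subsection{The model}

The Hilbert space is $L^2(\R^2)$ tensored with the photon Fock space. With $n=k/|k|$ and polarisation $\ep=(-n_2,n_1)$, the Coulomb gauge potential is
\[
A(x)=\int\frac{d^2k}{2\pi\sqrt{2|k|}}\;\chi(|k|)\,\ep\,\bigl(a(k)e^{ik\cdot x}+a^\dag(k)e^{-ik\cdot x}\bigr).
\]
The ultraviolet cut-off $\chi$ is real, smooth, compactly supported and equal to one near zero. There is no infra-red cut-off. We write $N$, $H_f$ and $P_f$ for the photon number, energy and momentum. The Hamiltonian is
\begin{equation}\label{ham}
H=T+H_f+U(x),\qquad T=\sqrt{\Pi^2+m^2},\qquad \Pi=-i\nabla-eA(x).
\end{equation}
It includes recoil and the three and four point couplings. The potential $U$ is real and smooth, and for large $|x|$ it is that of a charge $Ze$:
\[
U(x)=-2\mu Z\log|x|,\qquad \mu=e^2/4\pi .
\]
The velocity operator is $v=i[H,x]$. Self-adjointness is dealt with in the Appendix.

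\subsection{The field of a moving charge}

For $n\in S^1$ and $\rho\in\R$ define
\[
\xi(n,\rho)=\frac1{\sqrt{2\pi}}\int_0^\infty\! d\omega\,\omega\,e^{i\omega\rho}a(\omega n),\qquad
G(r)=\frac{e}{4\pi^{3/2}}\int_0^\infty\!\frac{d\omega}{\sqrt\omega}\,\chi(\omega)e^{i\omega r}.
\]
An unlabelled integral will mean $\int dn\,d\rho$. The argument of $G$ is $r=\rho-n\cdot x$ unless shown, and $2\re O=O+O^\dag$. Then
\[
H_f=\int\xi^\dag\xi,\qquad P_f=\int n\,\xi^\dag\xi,\qquad eA(x)=2\re\int\ep\,\bar G\xi .
\]
As $r\to\pm\infty$, $G$ equals $(e/4\pi)|r|^{-1/2}e^{\pm i\pi/4}$ up to rapidly decreasing terms. In particular $2rG'+G$ is rapidly decreasing. For large $L$,
\begin{equation}\label{Gfacts}
\int_{|r|<L}\!|G|^2dr=\frac{\mu}{2\pi}\log L+O(1),\qquad
\int\bar G'(r)G(r-L)\,dr=-\frac{\mu}{2\pi L}+O(L^{-2}).
\end{equation}

For a numerical vector $V$ let $D_V=\partial_t+i[V\cdot\Pi+H_f+U,\,\cdot\,]$. The commutation relations give $D_Vx=V$ and
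\begin{equation}\label{eom}
\begin{gathered}
(D_V+\partial_\rho)\xi=\ep\cdot V\,G',\qquad D_VH_f=2\re\int\ep\cdot V\,\bar G'\xi,\\
D_V\Pi=-\nabla U-2\re\int\bigl[(1-n\cdot V)\ep+(\ep\cdot V)n\bigr]\bar G'\xi .
\end{gathered}
\end{equation}
For $|u|<1$ put
\[
\gamma_u=(1-u^2)^{-1/2},\qquad \alpha_u=\frac{\ep\cdot u}{1-n\cdot u},\qquad
\beta_u=\ep+n\alpha_u=(1-n\cdot u)\nabla_u\alpha_u .
\]
These satisfy
\begin{equation}\label{alg}
\begin{gathered}
\ep\cdot V-(1-n\cdot V)\alpha_u=(V-u)\cdot\beta_u,\\
(V-u)\cdot\bigl[(1-n\cdot V)\ep+(\ep\cdot V)n\bigr]=(1-n\cdot u)\,(V-u)\cdot\beta_u .
\end{gathered}
\end{equation}
The angular mean of $(1-n\cdot u)\alpha_u^2$ is $1-1/\gamma_u$. By differentiation, the mean of $2\ep\alpha_u+n\alpha_u^2$ is $\gamma_uu$, and so that of $\alpha_u^2$ is $\gamma_u-1$. It follows that
\begin{equation}\label{ang}
\int\frac{dn}{2\pi}\,\alpha_y\beta_y=(\gamma_y-1)\frac{y}{y^2},\qquad
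\int\frac{dn}{2\pi}\,(1-n\cdot u)(\alpha_y-\alpha_u)^2=\frac{d_u(y)}{\gamma_u}.
\end{equation}
Here $d_u(y)=\gamma_u\gamma_y(1-u\cdot y)-1$, so that $1+d_u(y)$ is the hyperbolic cosine of the hyperbolic distance between the velocities $u$ and $y$.

Along the line $x=yt$, with $V=y$, the field equation in (\ref{eom}) has the classical solution
\begin{equation}\label{ref}
\xi^y=\alpha_y\bigl(G(r)-G(\rho-t)\bigr).
\end{equation}
The first term travels with the charge and the second is radiation. Inserting (\ref{ref}) in (\ref{eom}) and using (\ref{Gfacts}) and (\ref{ang}), we find for $y\ne0$
\begin{equation}\label{force}
t\,D_y\Pi=F(y)+O(1/t),\qquad F(y)=2\mu\,(1+Z-\gamma_y)\,\frac{y}{y^2}.
\end{equation}
This is the balance described in the Introduction.

\subsection{The asymptotic current}

Let $x(t)$ and $v^\mu(t)=(1,v(t))$ be the Heisenberg operators. We test the exact current and the KF current (\ref{kf}) on the scale $t$, with $\cA_\mu\in C_0^\infty((0,\infty)\times\R^2)$:
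\begin{align*}
J_t(\cA)&=e\int d\tau\;v^\mu(\tau t)\,\cA_\mu\bigl(\tau,x(\tau t)/t\bigr),\\
J^{\rm as}_t(\cA)&=e\int d\tau\;y^\mu\cA_\mu(\tau,\tau y),\qquad y=x(t)/t .
\end{align*}
A change of operator ordering alters $J_t$ by $O(1/t)$. We call a set of times \emph{sparse} if it has finite measure for $dt/(t\log t)$. Such a set has density zero in the variable $\log t$.

\begin{theorem}\label{main}
Let $e\neq0$, $m>0$ and $Z>0$, and let $v_Z$ be the speed with Lorentz factor $1+Z$. There is an operator $\mathsf P$, with $0\leq\mathsf P\leq1$ and $\|\mathsf P\|=1$, such that for every unit vector $\psi$ the following hold as $t\to\infty$ outside a sparse set, which may depend on $\psi$.
\begin{itemize}
\item[(i)] $\|(J_t(\cA)-J_t^{\rm as}(\cA))\psi\|\to0$ for every $\cA$.
\item[(ii)] The distribution of $|x(t)|/t$ in the state $\psi$ converges weakly to
\[
(1-p)\,\delta_0+p\,\delta_{v_Z},\qquad p=\av{\psi,\mathsf P\psi}.
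\]
\end{itemize}
\end{theorem}

For example, a charge which escapes ballistically from an equal fixed charge does so at $\sqrt3/2$ times the speed of light. Since $\mathsf P\neq0$, this has positive probability for all states outside a proper closed subspace.

\section{Conclusions}

For the Hamiltonian (\ref{ham}), the KF form of the current holds as a strong limit, on all states and at all couplings. The KF asymptotic states do not survive, since no state of the exact theory has a continuous distribution of asymptotic speeds. By Theorem~\ref{first}, the test used in \cite{HLM} does not detect this.

Theorem~\ref{main} concerns one quantum charge with an ultraviolet cut-off and without pair creation. Its proof uses the logarithmic growth of the electromagnetic inertia, so in $3+1$ dimensions we improve on \cite{HLM} only by Theorem~\ref{first}. We have not removed the sparse set, proved that the direction of escape converges, or decided whether $\mathsf P=1$. The case of several quantum charges is also left open.

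\appendix
\section{Appendix}

We prove Theorem~\ref{main} in five steps. Lemma~\ref{calc} allows us to calculate as if $v$ were a number. Lemma~\ref{apriori} keeps the charge inside a cone narrower than the light cone. Lemmas~\ref{virial} and~\ref{conseq} show that at most times the field is close to (\ref{ref}). Lemma~\ref{mono} turns the force (\ref{force}) into an inequality for the distribution of $x/t$.

Put $s=\log t$, $W=H_f+s$ and $\D=\partial_t+i[H,\,\cdot\,]$. We write $O=\cO(W^a)$ if $W^jOW^{-j-a}$ is bounded uniformly in $t$ for each real $j$. By interpolation it is enough to check integer $j$.

For $S=\int\bar h\xi$ we have
\begin{equation}\label{basic}
\|S\phi\|\leq\|h\|_2\|H_f^{1/2}\phi\|,\qquad 0\leq[S,S^\dag]\leq\|h\|_2\|\partial_\rho h\|_2,
\end{equation}
and commutation with $H_f$ differentiates $h$. Hence $S$ and $S^\dag$ are $\cO(W^{1/2})$ if $h$ and its $\rho$-derivatives are bounded in $L^2$, uniformly in $x$. Likewise $\int w\,\xi^\dag\xi=\cO(W)$ if $w$ and its $\rho$-derivatives are bounded. We also use \emph{columns}, such as $\xi$ itself, which map states to square integrable families of states. For these only $j=0$ is meant.

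\begin{lemma}\label{calc}
We have $\pm n\cdot v\leq1$ and $v=\cO(1)$. With $O'=i[\Pi,O]$ and $O''=i[\Pi,O']$,
\begin{equation}\label{expand}
i[T,O]=v\cdot O'+\cO(O''),\qquad [v,O]=\cO(O'),
\end{equation}
where $\cO(B)$ obeys the same weighted bounds as $B$. The operators $[T,H_f]$, $[T,v]$ and $v\cdot\Pi-T$ are $\cO(W^{1/2})$.
\end{lemma}

\pf From $Tv+vT=2\Pi$ we get $v=2\int_0^\infty e^{-zT}\Pi e^{-zT}dz$. Since $\pm n\cdot\Pi\leq T$, this gives the first bound.

Let $R=(T^2+z^2)^{-1}$. As $[H_f,\Pi]=\cO(W^{1/2})$, conjugation by $(W+C)^j$ changes $\Pi$ by a bounded operator which is small for large $C$. A Neumann series shows that $(1+z)^2R$, $(1+z)\Pi R$, $(1+z)R\Pi$ and $\Pi R\Pi$ are $\cO(1)$. Now
\[
i[T,O]=\frac2\pi\int_0^\infty z^2R\,(\Pi\cdot O'+O'\cdot\Pi)\,R\,dz,\qquad v=\frac4\pi\int_0^\infty z^2R\Pi R\,dz .
\]
Move $O'$ to the far right, using $[R,B]=iR(\Pi\cdot B'+B'\cdot\Pi)R$. Each error term in the integrand is $z^2(1+z)^{-4}\cO(O'')$, which is integrable. The same count bounds $[v,O]$, and also $v\cdot\Pi-\Pi^2/T$, because $\Pi'=\cO(W^{1/2})$. Taking $O=H_f$ and $O=\Pi$ in (\ref{expand}) gives the other claims. $\Box$

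\medskip
Thus $\D O$ is obtained from the affine function $D_VO$ by putting $V=v$ on the left, with error $\cO(O'')$. A factor $\Pi$ in $O''$ can be moved to the far right of the error at a cost $\cO(W^{1/2})$. The bound on $[T,H_f]$, with the same integral formula for $W^{1/2}$, shows that $W^jTW^{-j}-T$ is bounded when $2j$ is an integer.

The lemma also holds with $N_1=N+H_f+1$ in place of $W$. Let $P$ be the total momentum, $\mathcal N=P^2+x^2+N_1^2$, and let $\cC$ be the set of smooth vectors of $\mathcal N$. The iterated commutators of $H$ with $x$ and $P$ are bounded, and $[H,N_1]$ is of order $N_1^{1/2}$. So $H$ is $\mathcal N$-bounded and $\pm i[H,\mathcal N]\leq C\mathcal N$. By Nelson's commutator theorem \cite[Theorem X.37]{RS}, these two bounds make $H$ essentially self-adjoint on $\cC$. By Gronwall's inequality $e^{-itH}$ preserves $\cC$, with polynomial bounds. The operators $X_u$ below are essentially self-adjoint, and their groups preserve $\cC$, for the same reason. All calculations are made on $\cC$.

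Write $\psi_t=e^{-itH}\psi$ and $\av O=\av{\psi_t,O\psi_t}$. Fix $M$. We call $\psi\in\cC$, $\|\psi\|\leq1$, \emph{admissible} at $t_0=e^{s_0}\geq3$ if its spectral support for $H$ lies in $[-Ms_0,Ms_0]$ and, at time $t_0$,
\begin{equation}\label{adm}
\|(|x|-v_Zt_0)_+\psi_{t_0}\|\leq M,\qquad \av N\leq Mt_0,\qquad \Bigl\langle\int_{\rho<-t_0}\xi^\dag\xi\Bigr\rangle\leq M .
\end{equation}
Every unit vector of $\cC$ with compact spectral support is admissible at $t_0=3$ for some $M$. In Lemmas~\ref{apriori}--\ref{mono}, $\psi$ is admissible and $t\geq t_0$. Constants may depend on $M$, but not on $\psi$ or $t_0$. We may take $t$ large, since a bounded range of times affects only the constants.

We write $\simeq$ for equality up to \emph{negligible} terms, which for now means terms $t^{-1/4}\cO(W^a)$.

The following identity reads the velocity off from the field. Let $G_\flat$ be $4\pi/\mu s$ times the function obtained from $G$ by replacing $\chi(\omega)$ with $\chi(t^{1/2}\omega)-\chi(t^{3/4}\omega)$. Let $K$ be its rapidly decreasing primitive. By Plancherel's theorem,
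\begin{gather*}
2\int\bar G_\flat G\,dr=1,\qquad\|G_\flat\|_2\leq Cs^{-1/2},\\
\|\partial_r^jG_\flat\|_2\leq Ct^{-1/2}\quad(j\geq1),\qquad\|K\|_2+\|t\partial_tK\|_2\leq Ct^{3/4}.
\end{gather*}
For a bounded real function $\sigma(n)$ put $B=2\re\int\sigma\bar K\xi$. Then $B/t$ and $B''$ are negligible, and (\ref{eom}) gives
\begin{equation}\label{lin}
\D B\simeq2\re\int\sigma\,(1-n\cdot v)\,\bar G_\flat\xi-\int dn\,\sigma\,\ep\cdot v .
\end{equation}
Commuting $v$ with these smeared fields produces only negligible terms.

\begin{lemma}\label{apriori}
We have $\|W^k\psi_t\|\leq C_ks^k$ and $\|T^2\psi_t\|\leq Cs^2$. There is a $c_*<1$ such that, for every $c>c_*$,
\[
\|1_{|x|\geq ct}\,\psi_t\|\leq Ct^{-1/10},\qquad \Bigl\langle\int_{\rho<-t}\xi^\dag\xi\Bigr\rangle\leq C .
\]
\end{lemma}

\pf \emph{Moments.} Since $T\geq0$ and $W^jTW^{-j}-T$ is bounded, pairing $W^{k-1}(T+W)\phi$ with $W^k\phi$ gives
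\begin{equation}\label{ell}
\|W^k\phi\|\leq\|W^{k-1}(H-U+s)\phi\|+C\|W^{k-1}\phi\| .
\end{equation}
As $v$ is bounded, $\|x(H/s)^j\psi_t\|\leq Ct$, and hence $\|U^k(H/s)^j\psi_t\|\leq Cs^k$. For any $\delta>0$ we have $|U|W^{k-1}\leq\delta W^k+C_\delta|U|^k$. Induction on $k$ now gives $\|W^k(H/s)^j\psi_t\|\leq Cs^k$ for all $j$. The bound on $T^2$ follows from $T=H-U-H_f$.

\emph{Speed.} Let $\phi=k(x/t)\psi_t$, where $k$ and its derivatives are bounded. The commutator of $k$ with $H$ is $O(1/t)$, and so is its commutator with smooth cut-offs in $H/s$. Also $|U|\leq Cs$ for $|x|\leq t^2$. Therefore (\ref{ell}) gives
\begin{equation}\label{loc}
\|W\phi\|\leq C_1s\|\phi\|+O(s/t),
\end{equation}
with $C_1$ independent of $k$.

Fix a unit vector $\nu$. Let $\sigma$ be proportional to $\ep\cdot\nu$ within an angle $\vartheta$ of $\nu$ and zero elsewhere, with $\int\sigma\ep\,dn=\nu$. Then $\|\sigma\|_2\leq C\vartheta^{-3/2}$. Adding to $1-n\cdot v$ the same operator for the mirror image of $n$ in $\nu$, we see that on this arc
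\[
0\leq1-n\cdot v\leq Q:=\vartheta^2+2(1-\nu\cdot v).
\]
Let $\xi_n=\int d\rho\,\bar G_\flat\xi$ and $\Xi=\int dn\,\xi_n^\dag\xi_n$, so that $\|\Xi\phi\|\leq C\|W\phi\|/s$. The column $[v,\xi_n]$ is $t^{-1/2}\cO(W^{1/2})$. By (\ref{lin}), Cauchy--Schwarz for the form $1-n\cdot v$, and (\ref{loc}), we have up to $O(t^{-1/5})$
\begin{align*}
\av{\phi,(\nu\cdot v+\D B)\phi}&\leq2\|\sigma\|_2\,\av{\phi,Q\phi}^{1/2}|\av{Q\phi,\Xi\phi}|^{1/2}\leq C\vartheta^{-3/2}\|Q\phi\|\,\|\phi\|\\
&\leq C\vartheta^{1/2}\|\phi\|^2+C\vartheta^{-3/2}\av{\phi,(1-\nu\cdot v)\phi}^{1/2}\|\phi\| .
\end{align*}
For a small fixed $\vartheta$ this is at most $\frac12\|\phi\|^2+C_2\av{\phi,(1-\nu\cdot v)\phi}$. With $\tilde B=B/(1+C_2)$ we obtain
\[
\av{\phi,(\nu\cdot v+\D\tilde B)\phi}\leq c_*\|\phi\|^2+O(t^{-1/5})
\]
for some $c_*\in(v_Z,1)$.

Let $z=\nu\cdot x/t$. Choose a smooth convex $f(z)$ which vanishes exactly for $z\leq c_*$, is linear for large $z$, and has $f'=k^2$ with $k$ smooth. Then
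\[
\frac d{ds}\av{f+k\tilde Bk/t}\leq\av{(c_*-z)f'}+Ct^{-1/5}\leq-\av f+Ct^{-1/5}.
\]
By (\ref{adm}), $\av f\leq Ct^{-1/5}$. Finitely many directions $\nu$ cover $|x|\geq ct$.

\emph{Incoming energy.} Let $k$ be a cut-off which equals one for $|z|\leq c$ and is supported in the open unit disc. For $t_0\leq t'\leq t$ consider the column $k(x/t')\,\xi(n,\rho-t+t')$, $\rho<-t$. Its source term in (\ref{eom}) involves $G'$ only at $|r|\geq t/C$, and so has norm $O(1/t)$. Applied to $\psi_{t'}$, the other terms in its derivative are $O(t'^{-1-\delta})$ for some $\delta>0$, by the bounds just proved. Integrating over $t'$ and using (\ref{adm}) gives the last claim. $\Box$

\medskip
Fix $c_*<c<c_1<c_2<1$, where $c$ may be as close to one as we wish. From now on, terms $\cO(W^a)1_{|x|\geq ct}$ are also called negligible. Any negligible term is $O(t^{-\delta})$ on $\psi_t$ for some $\delta>0$.

Let $y$ be a smooth, compactly supported function of $x/t$ which equals $x/t$ for $|x|\leq ct$ and has $\sup|y|<c_1$. Put $\eta=n\cdot y$ and $\lambda=\eta+r/t$. For $|x|\leq ct$ we have $\lambda=\rho/t$ and
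\[
tD_Vy=V-y,\qquad t(D_V+\partial_\rho)\lambda=1-\lambda .
\]
Using these rules for all $x$ changes the expectations below by $O(t^{-\delta})$.

Let $\theta(\lambda)$ be non-increasing, equal to $1$ for $\lambda\leq c_1$ and to $0$ for $\lambda\geq c_2$, with a smooth square root. Let $\zeta(\lambda)$ be smooth, equal to $1$ for $\lambda\geq-1$ and to $0$ for $\lambda\leq-2$. For $u$ a constant velocity or $u=y$, define
\[
b_u=\xi-\alpha_u\zeta G,\qquad \Delta(s)=\Bigl(\frac1s\Bigl\langle T+\int\theta\,b_y^\dag b_y\Bigr\rangle\Bigr)^{1/4}.
\]
We normalise $\psi$, so that $(m/s)^{1/4}\leq\Delta\leq C$.

\begin{lemma}\label{virial}
For $S\geq s_0$, $\displaystyle\int_S^\infty\Delta\,\frac{ds}s\leq CS^{-1/8}$.
\end{lemma}

\pf Let $w(\lambda)=(1-\lambda)^2\theta(\lambda)$ for $\lambda\geq-1$. Continue it smoothly and positively so that it is constant for $\lambda\leq-2$. With $b=b_y$ put
\[
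\Phi=T-\re(y\cdot\Pi)+\int\frac{w}{1-\eta}\,b^\dag b,\qquad \Phi_1=\Phi-T-H_f .
\]
For large $t$, $\|\re(y\cdot\Pi)\phi\|\leq c_1\|T\phi\|$, which implies the same bound for the forms. Hence $T+\int\theta\,b^\dag b\leq C\Phi$. By conservation of energy, $\D(\Phi+U)=\D\Phi_1$.

Where $\zeta=1$, (\ref{eom}) and (\ref{alg}) give
\[
(D_V+\partial_\rho)b=(V-y)\cdot\beta_y\Bigl(G'-\frac G{t(1-\eta)}\Bigr).
\]
For $\lambda\leq-1$ the source of $b$ has $L^2$ norm $O(1/t)$. The Lorentz force in $D_V(-y\cdot\Pi-H_f)$ contributes
\[
-2\re\int(1-\eta)(V-y)\cdot\beta_y\,\bar G'b+O(1/t).
\]
Where $\theta\zeta=1$ we have $w=(1-\eta-r/t)^2$. There the total kernel of the terms linear in $b$ is $(V-y)\cdot\beta_y$ times
\[
\frac w{1-\eta}\Bigl(G'-\frac G{t(1-\eta)}\Bigr)-(1-\eta)G'=-\frac{2rG'+G}t+O\Bigl(\frac{(1+|r|)^{1/2}}{t^2}\Bigr).
\]
Since $2rG'+G$ decreases rapidly, this has $L^2$ norm $O(1/t)$. The weight $w$ was chosen for this cancellation. The kernel elsewhere obeys the same bound.

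It follows that $\Phi_1''$ is $t^{-1}\cO(W^{1/2})$, plus $t^{-2}$ times terms of order $W$ or $\Pi$. Differentiating the weight as well, we find
\begin{align*}
\frac d{ds}\av{\Phi+U}=\re\Bigl\langle&-(v-y)\cdot\Pi-\int\frac w{1-\eta}\,b^\dag b-\int(1-n\cdot v)\frac w{(1-\eta)^2}\,b^\dag b\\
&+\int\frac{(1-\lambda)w'+2w}{1-\eta}\,b^\dag b\Bigr\rangle+O(\sqrt s).
\end{align*}
By Lemma~\ref{calc}, the first two terms give $-\av\Phi+O(\sqrt s)$.

For the third, let $\tilde b=\sqrt w\,b/(1-\eta)$. The column $[v,\tilde b]$ is $O(1)$ on $\psi_t$, and $\tilde b^\dag(1-n\cdot v)\tilde b\geq0$. So this term, with its sign, is at most $C\sqrt s$.

In the fourth, the numerator is $(1-\lambda)^3\theta'\leq0$ for $\lambda\geq-1$. The region $\lambda<-1$ contributes $O(1)$ by Lemma~\ref{apriori}. Thus
\[
\frac d{ds}\av{\Phi+U}\leq-\av\Phi+C\sqrt s .
\]
Since $|\av{\Phi+U}|\leq Cs$, we get $\int_S^{2S}\av\Phi\,ds\leq CS^{3/2}$. H\"older's inequality and a sum over dyadic intervals complete the proof. $\Box$

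\medskip
Call $h(n,\lambda,y)$ a \emph{profile} if it and all its $(\lambda,y)$-derivatives are $O((1+|\lambda|)^{-3/2})$. For a profile $h$ and a constant velocity $u$ put
\begin{gather*}
\tilde\xi=\xi-\xi^y,\qquad \tilde\xi[h]=t^{-1/2}\int\bar h\,\tilde\xi,\\
\cE_u=T-u\cdot\Pi+\int\theta\,(1-n\cdot u)\,b_u^\dag b_u,\qquad X_u=\frac{\gamma_u}{\mu s}\,\cE_u\geq0 .
\end{gather*}

\begin{lemma}\label{conseq}
\begin{itemize}
\item[(a)] If $k(s,y)$ and its derivatives up to second order are bounded by $\ell(s)$, then
\[
\Bigl\|\int_S^{S'}e^{itH}\,k\cdot(v-y)\,\psi_t\,ds\Bigr\|\leq C\int_S^{S'}\ell\Delta\,ds+C\ell(S)e^{-\delta S}+C\ell(S')e^{-\delta S'} .
\]
\item[(b)] For each profile, $\|\tilde\xi[h]\psi_t\|+\|\tilde\xi[h]^\dag\psi_t\|\leq C\Delta_1(s)$, where
\[
\Delta_1(s)=\Delta(s)+e^{(s_0-s)/2}+\int_{s_0}^se^{s'-s}\Delta(s')\,ds' .
\]
This function also satisfies the bound of Lemma~\ref{virial}.
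\item[(c)] $\|(X_u-d_u(y))\psi_t\|\leq C\Delta$, and $\|(g(X_u)-g(d_u(y)))\psi_t\|\leq C\Delta$ for $g\in C_0^\infty(\R)$.
\end{itemize}
\end{lemma}

\pf (a) The two components of $\beta_u$ are linearly independent functions of $n$. So there is a vector $\sigma_u(n)$, smooth in $u$, with $\int\sigma_u\otimes\beta_u\,dn=1$. Inserting $\xi=b_u+\alpha_u\zeta G$ in (\ref{lin}) and using (\ref{alg}) gives
\begin{equation}\label{vel}
v-u\simeq-\D B_u+\mathcal R_u,\qquad \mathcal R_u=2\re\int\sigma_u(1-n\cdot v)\,\bar G_\flat b_u .
\end{equation}
This holds for $u=y$ too, as $B_y/t$ is negligible. The part of $G_\flat$ at $|r|\geq t/C$ is smaller than any power of $1/t$. So (\ref{basic}) gives, up to negligible terms,
\begin{equation}\label{Rb}
\|\mathcal R_u\phi\|\leq C\Bigl(\frac1s\int\theta\,\|b_u\phi\|^2\Bigr)^{1/2}.
\end{equation}
Take $u=y$, and integrate the term $k\cdot\D B_y$ by parts.

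(b) By Fourier expansion in $y$ we may take $h$ independent of $y$. Fix the final time $t_1$, put $\tau=t/t_1\leq1$, and define
\[
h_1(n,z)=t_1^{-1/2}\int d\rho\;\bar h(n,\rho/t_1)\,G(\rho-zt_1).
\]
As $|G(r)|\leq C|r|^{-1/2}$, $h_1$ and its $z$-derivatives are uniformly bounded. The operator
\[
O(t)=t_1^{-1/2}\int\bar h\Bigl(n,\frac{\rho+t_1-t}{t_1}\Bigr)\xi-\int dn\,\alpha_y\bigl[h_1(n,1-\tau(1-\eta))-h_1(n,1)\bigr]
\]
satisfies $O(t_1)\simeq\tilde\xi[h]$. With $z=1-\tau(1-\eta)$, (\ref{eom}) and (\ref{alg}) give
\[
tD_VO=-(V-y)\cdot\int dn\,\beta_y\Bigl[\tau\,\partial_zh_1(n,z)+\frac{h_1(n,z)-h_1(n,1)}{1-\eta}\Bigr].
\]
The errors in passing to $t\D O$ are $\tau$ times negligible terms. So (a) applies with $\ell=C\tau$. Initially,
\[
\|O(t_0)\psi_{t_0}\|\leq Ct_1^{-1/2}\av N^{1/2}+Ct_0/t_1\leq C(t_0/t_1)^{1/2}.
\]
This proves the bound for $\tilde\xi[h]$, and (\ref{basic}) extends it to the adjoint.

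(c) Insert $b_u=b_y+(\alpha_y-\alpha_u)\zeta G$ in $X_u$. By (\ref{Gfacts}) and (\ref{ang}), the numerical term is $d_u(y)+O(1/s)$. On $\psi_t$ the term linear in $b_y$ is $O(\Delta^2)$, by Cauchy--Schwarz and (\ref{basic}). For $T$ and the quadratic term we use $\|O\psi_t\|^4\leq\av O\av{O^3}$, valid for $O\geq0$, and Lemma~\ref{apriori}. The term $u\cdot\Pi$ is bounded by $T$. The second claim follows from Duhamel's formula for $e^{izX_u}-e^{izd_u(y)}$, since $[X_u,d_u(y)]=O(1/t)$. $\Box$

\medskip
Let $\cL=2(1+Z-\gamma)\,\partial/\partial\gamma$ act radially on the punctured disc of velocities. Then $\mu\cL(\gamma_yy)=F(y)$ and $\mu\cL\gamma_y=y\cdot F(y)$, so that
\begin{equation}\label{flow}
\cL d_u(y)=\frac{\gamma_u}{\mu}\,(y-u)\cdot F(y).
\end{equation}

Let $u$ range over a compact subset of $0<|u|<c$. Choose $r_0$ so that the discs $|z-u|\leq3r_0$ also lie in $0<|z|<c$. Let $\chi_u(z)$ equal $1$ for $|z-u|\leq r_0$ and $0$ for $|z-u|\geq2r_0$, with $\nabla\chi_u=-k_u^2\,(z-u)$ and $k_u$ smooth.

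Choose $g_1,g_2\in C_0^\infty(\R)$, real and vanishing beyond $\epsilon>0$, such that $g=g_1^2$ has $g'=-g_2^2$ on $[0,\infty)$ and $g(0)>0$. Put
\[
\cG_u=g_1(X_u)\,\chi_u(x/t)\,g_1(X_u),\qquad \Gamma_u(y)=g(d_u(y)).
\]

\begin{lemma}\label{mono}
If $\epsilon$ is small enough then, uniformly in $u$, $|\av{\cG_u}-\av{\Gamma_u(y)}|\leq C\Delta$ and
\[
\av{\cG_u}\Big|_{s=S}^{s=S'}\geq\int_S^{S'}\av{\cL\Gamma_u(y)}\,\frac{ds}s-CS^{-1/8},\qquad s_0\leq S\leq S' .
\]
\end{lemma}

\pf For small $\epsilon$, $\chi_u=1$ on the support of $\Gamma_u$. The first claim then follows from Lemma~\ref{conseq}(c). We write $X=X_u$.

\emph{Functions of $X$.} We express these as Fourier integrals of $e^{izX}$, smoothly truncated to $|z|\leq t$. The truncation changes them, in norm, by less than any power of $1/t$, and its $t$-derivative is equally small. Since
\[
[H_f,\cE_u]=\cO(W^{1/2})+t^{-1}\cO(W),
\]
Gronwall's inequality bounds $W^je^{izX}W^{-j}$ polynomially in $z$ on this range. So weighted bounds on commutators with $X$ pass to functions of $X$.

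By Lemma~\ref{calc}, $[X,v]=s^{-1}\cO(W^{1/2})$. Functions of $x/t$, the operators $\tilde\xi[h]$, and
\[
\mathcal Q=\frac{\gamma_u}{\mu}\int|\theta'|\,(1-\lambda)(1-n\cdot u)\,\tilde\xi^\dag\tilde\xi\geq0
\]
have negligible commutators with $X$. Indeed, their coefficients vary on the scale $t$, and $[\xi,\xi^\dag]$ is the Lipschitz Fourier multiplier $\max(\omega,0)$, so each commutator gains a factor $1/t$.

Double commutators of $g_1(X)$ with functions of $x/t$ are $O(t^{-2})$. Hence the part of $g_1(X)\chi_u$ outside $|x/t-u|\leq3r_0$ is $O(t^{-2})$. In differentiating $\cG_u$ we may therefore replace $U$ by $-2\mu Zs+U_1(x/t)$, where $U_1\in C_0^\infty$ equals $-2\mu Z\log|z|$ on that disc.

\emph{The derivative of $\chi_u$.} Up to $O(t^{-\delta})$, this contributes to $d\av{\cG_u}/ds$ the term
\[
\re\av{\phi,(y-u)\cdot(y-v)\,\phi},\qquad\phi=k_u\,g_1(X)\psi_t .
\]
Insert (\ref{vel}). The part containing $\D B_u$ is, up to negligible terms, the $s$-derivative of a negligible expectation. Since $X\leq\epsilon$ on the range of $g_1(X)$, (\ref{Rb}) bounds the rest from below by
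\[
(r_0^2-Cr_0\sqrt\epsilon)\,\|\phi\|^2-Ct^{-\delta}.
\]
For small $\epsilon$ this is at least $-Ct^{-\delta}$.

\emph{The derivative of $X$.} We use conservation of energy for $T+H_f$, and Lemma~\ref{calc} for the rest of $\cE_u$. This shows that $t\D\cE_u$ is, up to negligible terms, the value at $V=v$ of the affine function
\begin{equation}\label{dE}
t\,(V-u)\cdot D_V\Pi+t\,D_V\int\theta\,(1-n\cdot u)\,b_u^\dag b_u .
\end{equation}
By (\ref{alg}), the terms linear in the field cancel exactly where $\theta\zeta=1$. Elsewhere $|r|\geq t/C$, and their kernels are $t^{-1/2}$ times profiles, up to rapidly decreasing errors. The only quadratic term comes from $\theta'$.

Now put $\xi=\xi^y+\tilde\xi$. The numerical part of (\ref{dE}) is affine in $V$, with bounded smooth coefficients. At $V=y$ it can be evaluated along the classical solution (\ref{ref}). On the support of $\chi_u$, its first term is $(y-u)\cdot F(y)+O(1/t)$ by (\ref{force}). Its second is
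\[
\frac d{ds}\int\theta\,(1-n\cdot u)\,|\xi^y-\alpha_u\zeta G|^2=\frac{\mu}{\gamma_u}\,d_u(y)+O(t^{-1/2}),
\]
by (\ref{ang}) and the homogeneity of $G$ at large $|r|$. With (\ref{flow}) we obtain, on the support of $\chi_u$,
\[
s\,t\D X\simeq\cL d_u(y)+\bigl(d_u(y)-X\bigr)+k(s,y)\cdot(v-y)+2\re\bigl(v^\mu\tilde\xi[h_\mu]\bigr)-\mathcal Q .
\]
Here $k$ has bounded derivatives and the $h_\mu$ are profiles.

Insert this in Duhamel's formula for $\D g_1(X)$ and commute it to the right. The contribution to $d\av{\cG_u}/ds$ is
\[
\re\av{\chi_u\,g'(X)\,t\D X}+O(s^{-3/2}).
\]
The term $-\mathcal Q$ gives $s^{-1}\av{g_2(X)\chi_u\mathcal Q\,g_2(X)}\geq0$, up to $O(t^{-\delta})$. The second and fourth terms give $O(\Delta_1/s)$ by Lemma~\ref{conseq}(b),(c).

In the first and third terms we replace $g'(X)$ by $g'(d_u(y))$, at a cost $O(\Delta/s)$. The first becomes $s^{-1}\av{\cL\Gamma_u(y)}$. The integral of the third is $O(S^{-1/8})$, by Lemma~\ref{conseq}(a) with $\ell=C/s$. Lemma~\ref{virial} bounds the integrals of all the errors. $\Box$

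\medskip
\noindent{\bf Proof of Theorem~\ref{main}}\ We use two elementary facts. A non-negative function which is integrable for $ds/s$ tends to zero outside a sparse set. Countably many sparse sets can be combined into one, after a bounded part of each is discarded. Suppose first that $\psi$ is admissible.

(i) The integrand of $J_t(\cA)$ is $v^\mu\cA_\mu(\tau,\tau y)$ at time $\tau t$, up to negligible terms. Lemma~\ref{conseq}(a) allows us to replace $v$ by $y$. Since $t\D k(y)\simeq\nabla k\cdot(v-y)$, it also allows us to move the resulting function of $y$ from time $\tau t$ to time $t$. Hence
\[
\|(J_t(\cA)-J^{\rm as}_t(\cA))\psi\|\leq C\int_{s-C}^{s+C}\Delta\,ds'+Ct^{-\delta},
\]
which is integrable for $ds/s$. A countable dense set of test functions gives (i).

(ii) Normalise $g$ so that $\Gamma_u(y)$ has integral one over $u$ for the hyperbolic area. Choose $0<v_-<v_Z<v_+<1$, and take $c>v_+$. Let $\cG$ and $\Gamma$ be the integrals of $\cG_u$ and $\Gamma_u$ over $v_-\leq|u|\leq v_+$.

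The area common to two hyperbolic discs decreases as their centres separate. So for small $\epsilon$ the radial function $\Gamma$ rises from $0$ to $1$ near $v_-$, equals $1$ near $v_Z$, and falls to $0$ near $v_+$. Thus $\cL\Gamma\geq0$, with strict inequality at $|y|=v_\pm$. As $\cG$ is bounded, Lemma~\ref{mono} shows that $\av\cG$ has a limit $p$, and that
\[
\int^\infty\av{\cL\Gamma(y)}\,\frac{ds}s<\infty,\qquad\int^\infty|\av\cG-\av{\Gamma(y)}|\,\frac{ds}s<\infty .
\]

Now vary $v_\pm$, and use Lemma~\ref{apriori} for the speeds near or above one. For every closed set which avoids $0$ and $v_Z$, the probability that $|x|/t$ lies in it is integrable for $ds/s$. Therefore $p$ does not depend on the choices made, and (ii) holds.

The limit $p$ is a quadratic form on a dense subspace, with $0\leq p\leq\|\psi\|^2$. It defines $\mathsf P$. All operators in (i) and (ii) are uniformly bounded, so both statements extend to every $\psi$.

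It remains to show that $\|\mathsf P\|=1$. Take $|u|=v_Z$ and a large $t_0$. Let $G_0$ be obtained from $G$ by replacing $\chi(\omega)$ with $\chi(\omega)-\chi(t_0\omega)$. Let $\Omega$ be the normalised coherent state with $\xi\Omega=\alpha_uG_0(\rho)\Omega$. For a fixed normalised $\phi_0\in C_0^\infty(\R^2)$ put
\[
\phi(x)=\phi_0(x-ut_0)\,e^{ix\cdot(q-P_f)}\,\Omega,\qquad q=\av{\Omega,(P_f+eA(0))\Omega}.
\]
The centred moments of $H_f$, $P_f$ and $A(0)$ in $\Omega$ are bounded uniformly in $t_0$. Hence
\[
\|T^2\phi\|\leq C,\qquad \|W^k\phi\|\leq C_ks_0^k,\qquad \|(H-E)\phi\|\leq C
\]
for some number $E=O(s_0)$. At time $t_0$ we also have $\int\theta\,\|b_y\phi\|^2\leq C$. The proof of Lemma~\ref{conseq}(c) then gives $\av{\phi,\cG\phi}\to\Gamma(u)=1$ as $t_0\to\infty$.

Choose $f\in C_0^\infty(\R)$, $0\leq f\leq1$, equal to one near all the values of $E/s_0$. Set $\psi_{t_0}=f(H/s_0)\phi$, so that $\|\psi_{t_0}-\phi\|\to0$. The vector $\phi$ satisfies (\ref{adm}) uniformly in $t_0$, even with $\rho<-t_0$ replaced by $\rho<-(1+v_Z)t_0/2$.

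By Lemma~\ref{calc}, the commutators of $T$ with a smoothed version of $(|x|-v_Zt_0)_+$ and with the columns $a(k)$ and $\xi$ are bounded. So under $e^{-i\tau H}$ the three corresponding norms grow by at most $C|\tau|$, apart from the free shift of $\rho$ by $\tau$. Writing $f(H/s_0)$ as a Fourier integral, we see that $\psi/\|\psi\|$ is admissible at $t_0$ with $M$ independent of $t_0$. Lemma~\ref{mono} now gives
\[
p\geq\av\cG\big|_{s=s_0}-Cs_0^{-1/8},
\]
and the right side tends to one as $t_0\to\infty$. $\Box$

\end{document}
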